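# LINEAR FEEDBACK CODES DO NOT ACHIEVE THE CAPACITY REGION OF THE GAUSSIAN MULTIPLE-ACCESS CHANNEL

Claude

*Autonomous unpublished manuscript*

The white Gaussian multiple-access channel with noiseless feedback is studied. With one or two users, its capacity region is achieved by codes that use the feedback linearly. This is shown to fail for every larger number of users, as soon as two of them have signal to noise ratio at least $10^4$. The proof rests on an identity between the causal estimation errors of two Gaussian signals and their mutual informations, and on a code that combines linear feedback with decoding at the transmitters.

**1. Introduction.** In the Gaussian multiple-access channel, $K$ users send independent messages to a receiver who observes

$$
Y_t=X_{1,t}+\cdots+X_{K,t}+Z_t,\qquad t=1,\dots,n. \tag{1.1}
$$

The $Z_t$ are independent standard Gaussian variables. User $k$ has average power $P_k$, and sees $Y_1,\dots,Y_{t-1}$ before choosing $X_{k,t}$. A *linear-feedback code* is one of the form

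$$
X_k=U_k+L_kY, \tag{1.2}
$$

where $U_k\in\mathbb R^n$ is an arbitrary function of the $k$th message and $L_k$ is a strictly lower triangular matrix. The decoder is unrestricted. This class, defined in [1], contains all codes that ignore the feedback, as well as the Schalkwijk–Kailath code [13] and its multiuser extensions [8, 12].

Linear-feedback codes are optimal for one user, even in colored noise [3]. Ozarow [12] proved that they achieve the whole capacity region for two users. For $K\ge3$ the region is unknown; general bounds are given in [9, 15]. For equal powers, Kramer [8] constructed a linear code whose sum rate is optimal at high power. Ardestanizadeh, Wigger, Kim and Javidi [1] showed that this sum rate is the best linear one at every power, and recorded the belief that no nonlinear code does better. Sula, Gastpar and Kramer [14] confirmed this, using the dependence balance method of [6]. Whether linear-feedback codes achieve the whole region for $K\ge3$ has, to our knowledge, remained open.

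We answer this question in the negative. If $K\ge3$, all powers are positive, and two of them are at least $10^4$, then some achievable rates lie outside the closure of those of linear-feedback codes (Theorem 3.1). This covers the equal power channel at high power, where linear codes do achieve the sum capacity.

The method has a parallel in the relation between mutual information and causal estimation error. This relation was found in [4, 7]. Mayer-Wolf and Zakai [11] established it for a general time structure, by comparing an observer who knows the signal with one who has only the innovation, and deduced a log-determinant formula for the causal error of a Gaussian signal. For a code (1.2), the rates are bounded by log-determinants and the powers by the causal errors of the *individual* signals. We compare the innovations of several observers to obtain a discrete time identity of this kind for two signals (Proposition 3.4). Its remainder terms show that two users operating near Ozarow's optimum pay a definite surcharge for helping a third user linearly. A nonlinear code avoids most of that surcharge.

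We do not determine the capacity region. The constant $10^4$ has not been optimized, and the question remains open at low power.

Section 2 contains the definitions and some facts on matrix norms. Section 3 states the results and proves the bound for linear codes. The nonlinear code is constructed in Section 4.

**2. Preliminaries.** Logarithms are natural. Fix $P=(P_1,\dots,P_K)\in(0,\infty)^K$. Three regions of rate vectors $R$ will be used.

M1. The *capacity region* $\mathcal C(P)$ is the closure of the set of rates achievable with vanishing average error probability. The messages are independent and uniform, $X_{k,t}$ is a function of the $k$th message and $Y_1,\dots,Y_{t-1}$, and $E|X_k|^2\le nP_k$.

M2. The *linear-feedback region* $\mathcal C_L(P)\subset\mathcal C(P)$ is defined in the same way, using only codes of the form (1.2).

M3. The *Gaussian region* $\mathcal G(P)$ is the closure of the set of $R$ for which there exist $n$ and independent centered Gaussian vectors $U_k\in\mathbb R^n$, with covariances $\Sigma_k$ and independent of $Z$, such that

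$$
\sum_{k\in S}R_k\le\frac1{2n}\log\det\Big(I+\sum_{k\in S}\Sigma_k\Big)\qquad\text{for all }S\subset\{1,\dots,K\}, \tag{2.1}
$$

$$
\frac1n\sum_{t=1}^nE\big(U_{k,t}-E(U_{k,t}\mid\mathcal Y_{t-1})\big)^2\le P_k\qquad\text{for all }k. \tag{2.2}
$$

Here $\mathcal Y_t$ is generated by the first $t$ coordinates of $\sum_kU_k+Z$.

The right side of (2.1) is a mutual information per channel use, and the left side of (2.2) is a strictly causal estimation error. The next reduction is standard (cf. [1], Lemma 1).

LEMMA 2.1. $\mathcal C_L(P)\subset\mathcal G(P)$.

PROOF. Under (1.2), $(I-\sum_kL_k)Y=\sum_kU_k+Z$. Thus $Y$ and $\sum_kU_k+Z$ are causal linear functions of each other. Fano's inequality and the maximum entropy property of the Gaussian law give (2.1) up to $o(1)$, with $\Sigma_k$ the covariance of $U_k$.

Also, $X_{k,t}$ is $U_{k,t}$ plus a linear function of the first $t-1$ coordinates of $\sum_kU_k+Z$. Its variance is unchanged if the $U_k$ are replaced by centered Gaussian vectors with the same covariances. It is then at least the $t$th term of (2.2). □

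*Ozarow's point.* Let $P_1\ge P_2$. Define $c>0$ and $0<r_1\le r_2<1$ by

$$
P_k=c^2(r_k^{-2}-1)\quad(k=1,2),\qquad c(r_1+r_2)=1+r_1r_2. \tag{2.3}
$$

The first equations make each $r_k$ an increasing function of $c$. Then $c(r_1+r_2)/(1+r_1r_2)$ increases strictly from $0$ to $\infty$, so the solution is unique and continuous in $(P_1,P_2)$. The rates $-\log r_1$, $-\log r_2$ form the point of largest sum rate in [12]. Write

$$
r=r_1r_2,\qquad s=r_1+r_2,\qquad h=r/s,\qquad q_k=1-r_k^2 .
$$

We have $1/s\le c\le1/r_2$, and hence $P_2<r_2^{-4}$. Therefore

$$
P_2\ge10^4\quad\Longrightarrow\quad r_2<0.1\ \text{ and }\ c>5. \tag{2.4}
$$

Whenever $k\in\{1,2\}$, the letter $j$ denotes the other index.

*Matrix norms.* For $n\times n$ matrices let $\tau=n^{-1}\operatorname{tr}$ and $\|M\|_a=(\tau (M^TM)^{a/2})^{1/a}$, and let $\|M\|_\infty$ be the operator norm. The strictly upper triangular part of $M$ is $M^\uparrow$. For centered random vectors put

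$$
C(X,Y)=EXY^T,\qquad\langle X,Y\rangle=\tau C(X,Y),\qquad\|X\|^2=\langle X,X\rangle .
$$

Since $\tau(M^TC(X,Y))=\langle X,MY\rangle$, duality gives

$$
\|C(X,Y)\|_1\le\|X\|\,\|Y\|,\qquad\|C(X,Y)\|_2\le\|X\|\,\|C(Y,Y)\|_\infty^{1/2}. \tag{2.5}
$$

We use Macaev's theorem ([5], Chapter III) in the following form: there is a constant $C_0$, independent of $n$, such that $\|M^\uparrow\|_{4/3}\le C_0\|M\|_{4/3}$ for all $M$.

Consider matrices indexed by a sequence $\delta\to0$, whose order may depend on $\delta$. Write $M\simeq M'$ if $\|M-M'\|_{4/3}=o(\sqrt\delta)$, and set

$$
[M]=\inf_{M'\simeq M}\ \limsup_{\delta\to0}\ \delta^{-1/2}\|M'\|_2 .
$$

This quantity is subadditive and invariant under transposition. If linear maps $\mathcal T$ are uniformly bounded for $\|\cdot\|_{4/3}$ and have norm at most $a$ for $\|\cdot\|_2$, then they preserve $\simeq$ and $[\mathcal TM]\le a[M]$. This applies to multiplication by matrices of bounded operator norm and, by Macaev's theorem, to triangular truncations.

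LEMMA 2.2.

(a) *If $\|X\|$ and $\|Y\|$ are $O(\sqrt\delta)$ and $\|C(Y,Y)\|_\infty=O(1)$, then $C(X,Y)\simeq0$. In particular, $M\simeq0$ if $M$ is positive semidefinite, $\|M\|_\infty=O(1)$ and $\tau M=O(\delta)$.*

(b) *$[M]\le\sqrt2\,[M^\uparrow]+[M+M^T]/\sqrt2$. If $M+M^T\simeq0$, then $M\simeq M^\uparrow-(M^\uparrow)^T$.*

(c) *If $\|H\|_\infty=O(1)$ and $\limsup\|H\|_2\le1$, then $\limsup\delta^{-1/2}|\tau(MH)|\le[M]$.*

PROOF. Part (a) follows from (2.5) and $\|M\|_{4/3}^2\le\|M\|_1\|M\|_2$. For (b), write

$$
M=M^\uparrow-(M^\uparrow)^T+\mathcal L(M+M^T),
$$

where $\mathcal L$ takes the symmetric part of a matrix and retains its strictly lower part and half of its diagonal. The norm of $\mathcal L$ for $\|\cdot\|_2$ is at most $1/\sqrt2$. Part (c) is Hölder's inequality. □

**3. The gap between linear and general codes.** Our main result is the following.

THEOREM 3.1. *Let $K\ge3$ and $P\in(0,\infty)^K$. If two of the $P_k$ are at least $10^4$, then $\mathcal C(P)\not\subset\mathcal G(P)$. In particular, $\mathcal C_L(P)\ne\mathcal C(P)$.*

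Thus the description of feedback capacity by Gaussian covariances, given for one user in [3], does not extend to three users, even in white noise.

The separating rates are explicit. Number the users so that $P_1\ge P_2\ge10^4$; the power $P_3>0$ is arbitrary. Given $\pi_1,\pi_2>0$ and a small $\delta>0$, let $r_k(\delta)$ solve (2.3) for the reduced powers

$$
P_k^\delta=P_k-\pi_k\delta,\qquad k=1,2 .
$$

Put $r(\delta)=r_1(\delta)r_2(\delta)$ and define $R^\delta$ by

$$
R_k^\delta=-\log r_k(\delta)\quad(k=1,2),\qquad
e^{2R_3^\delta}=1+r(\delta)^2\big(P_3+2\sqrt{P_3\delta}-\delta^{3/4}\big), \tag{3.1}
$$

with $R_k^\delta=0$ for $k>3$.

In words, users 1 and 2 give up powers $\pi_1\delta$ and $\pi_2\delta$ in order to add $\sqrt\delta$ to the amplitude of user 3. We measure the price of this help by $r_1\pi_1+r_2\pi_2$. If they knew the third signal in advance, they could help at the price

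$$
\min\{r_1a_1^2+r_2a_2^2:a_1+a_2=1\}=h .
$$

In the next two statements $r_k$, $r$ and $h$ have their values at $\delta=0$.

THEOREM 3.2. *If $R^\delta\in\mathcal G(P)$ along a sequence $\delta\to0$, then*

$$
r_1\pi_1+r_2\pi_2\ge h\,(1+r/46).
$$

THEOREM 3.3. *There are $\pi_1,\pi_2>0$ such that $R^\delta\in\mathcal C(P)$ for all small $\delta$, and*

$$
r_1\pi_1+r_2\pi_2\le h\,(1+2.1\,r_2^2\,r).
$$

By (2.4), $2.1r_2^2<0.021<1/46$, so these two results imply Theorem 3.1. The next two subsections analyze users 1 and 2 alone. The third user enters in Section 3.3, where Theorem 3.2 is proved.

From now on $c,r_k,r,s,h,q_k$ refer to the reduced powers, except in relations between limits, where they take their values at $\delta=0$. The bounds (2.4) persist for small $\delta$. Constants in $O(\cdot)$ may depend on $P$ and $\pi$, but not on $n$.

3.1. *Causal errors and mutual information for two signals.* Assume the hypothesis of Theorem 3.2. For each $\delta$, choose $n$ and Gaussian vectors satisfying (2.2), and satisfying (2.1) for $R^\delta$ up to an error $\delta^2$. Revealing $U_4,\dots,U_K$ can only lower the errors in (2.2), so we may take $K=3$. Put

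$$
X_{k,t}=U_{k,t}-E(U_{k,t}\mid\mathcal Y_{t-1}),\qquad\text{so that }\|X_k\|^2\le P_k .
$$

Let $V=U_1+U_2+Z$. For $k=1,2$ define

$$
S_{k,t}=U_{k,t}-E(U_{k,t}\mid V_1,\dots,V_{t-1}),\qquad\zeta_k=X_k-S_k .
$$

The $\sigma$-field generated by $U_3,V_1,\dots,V_{t-1}$ contains $\mathcal Y_{t-1}$. The variables $\zeta_{k,t}$ and $X_{3,t}$ are measurable with respect to it, while $S_{k,t}$ is independent of it. Hence

$$
\|S_k\|^2+\|\zeta_k\|^2=\|X_k\|^2\le P_k^\delta+\pi_k\delta . \tag{3.2}
$$

Let $A,A_1,A_2$ be the lower triangular matrices with positive diagonals for which

$$
N=AV,\qquad N_1=A_2(U_2+Z),\qquad N_2=A_1(U_1+Z)
$$

have identity covariance. Thus $N$ is the normalized innovation of $V$, and $N_k$ is that of an observer who also knows $U_k$. Put $B_k=AA_j^{-1}$. Then

$$
C(N,Z)=A,\quad C(N_k,Z)=A_j,\quad C(N,N_k)=B_k,\quad C(N_1,N_2)=A_2A_1^T. \tag{3.3}
$$

In particular, $A$, $A_k$ and $B_k$ are lower triangular contractions, and $A=B_1A_2=B_2A_1$.

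If $D$ is the diagonal part of $A$, then $S_1+S_2+Z=D^{-1}N$. Write

$$
D_{tt}=re^{-x_t},\qquad(A_k)_{tt}=r_ke^{-y_{k,t}},
$$

and denote averages over $t$ by a bar. The sum $-\sum_t\log D_{tt}$ is the mutual information $\frac12\log\det(I+\Sigma_1+\Sigma_2)$, and similarly for $A_k$. So (2.1) gives

$$
\bar x,\ \bar y_1,\ \bar y_2\ \ge-\delta^2. \tag{3.4}
$$

PROPOSITION 3.4. *Let $d_k=S_k-c(r_k^{-1}N-N_k)$. Then*

$$
\sum_{k=1}^2r_k\big(\|S_k\|^2-P_k^\delta\big)=\sum_{k=1}^2r_k\|d_k\|^2+\frac{2c}n\sum_{t=1}^nF(x_t,y_{1,t},y_{2,t}), \tag{3.5}
$$

*where*

$$
F(x,y_1,y_2)=r^{-1}e^x-re^{-x}+cr_1e^{y_2-x}+cr_2e^{y_1-x}-r^{-1}-1 .
$$

PROOF. The variable $S_{k,t}$ is a function of $U_k,V_1,\dots,V_{t-1}$, so it is independent of $N_{k,u}$ for $u\ge t$. In particular $\langle S_k,N_k\rangle=0$. Expanding $\|d_k\|^2$ and using $r_kP_k^\delta=c^2(r_k^{-1}-r_k)$, we get

$$
r_k\big(\|S_k\|^2-P_k^\delta\big)=r_k\|d_k\|^2+2c\langle S_k,N\rangle+2c^2(\tau B_k-r_k^{-1}).
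$$

Now sum over $k$, and use

$$
\langle S_1+S_2,N\rangle=\tau(D^{-1}-D),\qquad(B_k)_{tt}=r_ke^{y_{j,t}-x_t},\qquad c(r_1^{-1}+r_2^{-1})=r^{-1}+1.\quad\square
$$

Put $\Lambda=D^{-1}-r^{-1}I$ and

$$
p=c(N_1+N_2)-Z-N=d_1+d_2-\Lambda N. \tag{3.6}
$$

The first expression shows that $\|C(p,p)\|_\infty\le(2c+2)^2$.

COROLLARY 3.5. *We have*

$$
\sum_{k=1}^2r_k\big(\|\zeta_k\|^2+\|d_k\|^2\big)\le(r_1\pi_1+r_2\pi_2)\delta+O(\delta^2). \tag{3.7}
$$

*The quantities $\|p\|$, $\|\Lambda\|_2$, $\|A_kU_k\|$ and $\|AU_k\|$ are $O(\sqrt\delta)$ for $k=1,2$, and $\tau(D^{-2})=r^{-2}+O(\delta)$. Finally,*

$$
LL^T\simeq L^TL\simeq I\qquad\text{for }L=A_1,A_2,B_1,B_2. \tag{3.8}
$$

PROOF. Since $D_{tt}\le1$, we have $x_t\ge\log r$. On this half-line the function $r^{-1}e^x-re^{-x}=2\sinh(x-\log r)$ is strictly convex. Let $\psi(x)\ge0$ be its excess over its tangent at $0$. Applying $e^u\ge1+u$ to the other two exponentials, and using $cs=1+r$, gives

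$$
F\ge\psi(x)+(r^{-1}-1)x+cr_1y_2+cr_2y_1 .
$$

Together with (3.2), (3.4) and (3.5), this proves (3.7). It also shows that $\bar x$ and $\overline{\psi(x)}$ are $O(\delta)$.

The function $\psi$ vanishes only at $0$, has positive second derivative there, and grows like $e^x$. So $e^x-1-x$ and $\min\{(e^x-1)^2,1\}$ are both $O(\psi(x))$ on the half-line. As $\Lambda_{tt}=r^{-1}(e^{x_t}-1)$, the averages of $\Lambda_{tt}$ and of $\min\{\Lambda_{tt}^2,1\}$ are $O(\delta)$.

Bound $Ep_t^2$ by the first expression in (3.6) when $|\Lambda_{tt}|>1$, and by the second otherwise. This gives $\|p\|^2=O(\delta)$. Then (3.6) gives $\|\Lambda\|_2^2=O(\delta)$, and the estimate for $\tau(D^{-2})$ follows.

The vector $p$ is a sum of independent linear functions of $U_1$, $U_2$ and $Z$. Its $U_k$ part is $(cI-B_j)A_kU_k$, so

$$
\|AU_k\|\le\|A_kU_k\|\le\|p\|/(c-1).
$$

The matrices $I-A_kA_k^T$ and $I-B_kB_k^T$ are the covariances of $A_kU_k$ and $AU_k$. Since $LL^T$ and $L^TL$ have the same eigenvalues, Lemma 2.2(a) gives (3.8). □

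3.2. *Nearly optimal pairs.* Pass to a subsequence along which the limits $\Delta_k=\lim\delta^{-1/2}\|d_k\|$ exist, and put

$$
\Delta^2=r_1\Delta_1^2+r_2\Delta_2^2 .
$$

We shall find causal filters under which the cross-covariances $C(S_1,N)$ and $C(S_2,N)$ nearly cancel.

Let $\eta_k=B_k-A_k$, which is lower triangular, and set

$$
\Pi=C(p,Z)=c(A_1+A_2)-I-A,\qquad\Pi'=C(N,p)=c(B_1+B_2)-I-A,
$$

$$
J=c(I+A_1A_2^T)-A_1-A_2^T .
$$

From (3.3),

$$
J=C(p,N_1)+\eta_1,\qquad J^T=C(p,N_2)+\eta_2,\qquad c(\eta_1+\eta_2)=\Pi'-\Pi. \tag{3.9}
$$

By (2.5), both $\eta_1-\eta_2^T$ and $\eta_1+\eta_2$ are therefore $O(\sqrt\delta)$ in $\|\cdot\|_2$. The first controls the off-diagonal entries of $\eta_1$ and $\eta_2$, and the two together control the diagonals. Hence $\|\eta_k\|_2$ and $\|J\|_2$ are $O(\sqrt\delta)$.

LEMMA 3.6. *For $k=1,2$ we have $[\eta_k]\le\sqrt2\Delta_k/c$, and*

$$
A_kC(S_k,N)=\frac c{r_k}(A_k-r_kI)+Q_k,\qquad\text{where }[Q_k]\le\sqrt2\Delta_k. \tag{3.10}
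$$

PROOF. Let $M=A_kC(d_k,N)$, so that $[M]\le\Delta_k$. By the definition of $d_k$ and (3.8),

$$
Q_k=c(I-A_kB_k^T)+M\simeq c\,\eta_kB_k^T+M .
$$

The matrix $C(U_k-S_k,N)$ is strictly lower triangular, and

$$
A_kC(U_k,N)=A_k\Sigma_kA^T=(I-A_kA_k^T)B_j^T\simeq0. \tag{3.11}
$$

Hence $Q_k^\uparrow\simeq0$, that is, $c(\eta_kB_k^T)^\uparrow\simeq-M^\uparrow$. On the other hand, by (3.8) and Lemma 2.2(a),

$$
\eta_kB_k^T+B_k\eta_k^T=B_kB_k^T-A_kA_k^T+\eta_k\eta_k^T\simeq0 .
$$

Lemma 2.2(b) now gives

$$
c\,\eta_kB_k^T\simeq(M^\uparrow)^T-M^\uparrow,\qquad Q_k\simeq(M-M^\uparrow)+(M^\uparrow)^T .
$$

Each right side is a linear function of $M$ with norm at most $\sqrt2$ for $\|\cdot\|_2$. Since $\eta_k\simeq\eta_kB_k^TB_k$, both claims follow. □

LEMMA 3.7. *The matrix $\Psi=c(A_1+A_2)-I-A_2A_1$ satisfies $\|\Psi\|_2=O(\sqrt\delta)$ and $c[\Psi]\le1.79\sqrt2\,\Delta_2$.*

PROOF. We have $\Psi=\Pi+\eta_2A_1$, which gives the first claim. By (3.8), $\Psi\simeq J^TA_1$, so $[\Psi]\le[J]<\infty$. We estimate the two terms of Lemma 2.2(b) for $J$.

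By (3.6), $N_1=-N_2+c^{-1}(Z+N+p)$. Thus

$$
C(p,N_1)=C(d_1,N_1)-C(d_2,N_2)+c^{-1}C(d_2,Z+N+p)-\Lambda B_1 .
$$

The matrices $C(d_k,N_k)=C(S_k,N_k)-cr_k^{-1}B_k+cI$ are lower triangular, by the independence noted in the proof of Proposition 3.4. So are $C(d_2,Z)$, $\Lambda B_1$ and $\eta_1$. Also $C(d_2,p)\simeq0$. It follows from (3.9) that $J^\uparrow\simeq c^{-1}C(d_2,N)^\uparrow$, and

$$
[J^\uparrow]\le\Delta_2/c .
$$

Next, (3.6) and (3.9) give

$$
c(J+J^T)=C(p,Z+N+p)+\Pi'-\Pi\simeq\Pi'+\Pi'^T .
$$

Here $\Pi'^T=\Pi A^T+C(p,AU_1+AU_2)\simeq\Pi A^T$. Therefore

$$
[\Pi']\le[\Pi]\le[\Psi]+[\eta_2]\le[J]+\sqrt2\Delta_2/c .
$$

Lemma 2.2(b) yields

$$
[J]\le\frac{\sqrt2}c\Big(\Delta_2+[J]+\frac{\sqrt2}c\Delta_2\Big),
\qquad\text{so that}\qquad c[J]\le\frac{c+\sqrt2}{c-\sqrt2}\,\sqrt2\Delta_2 .
$$

The last fraction is less than $1.79$ because $c>5$. □

The filters are the lower triangular matrices

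$$
\Phi_k=(I-r_kA_k)^{-1}(A_k-r_kI),\qquad W_k=(I-r_kA_k)^{-1}A_k=q_k^{-1}(r_kI+\Phi_k).
$$

By (2.4), $(I-r_kA_k)^{-1}$ and $W_k$ have operator norm at most $1/0.9$. Moreover $\|\Phi_k\|_\infty\le1$, because

$$
|(A_k-r_kI)u|^2-|(I-r_kA_k)u|^2=q_k(|A_ku|^2-|u|^2)\le0 .
$$

PROPOSITION 3.8. *We have $\|\Phi_1+\Phi_2\|_2=O(\sqrt\delta)$, and the matrix*

$$
\Theta=r_1W_1C(S_1,N)+r_2W_2C(S_2,N)
$$

*satisfies $[\Theta]\le6\sqrt s\,\Delta$.*

PROOF. Multiplying out and using $cs=1+r$,

$$
\Phi_1+\Phi_2=s\,(I-r_2A_2)^{-1}\Psi(I-r_1A_1)^{-1}.
$$

This proves the first claim. By (3.10),

$$
\Theta=c(\Phi_1+\Phi_2)+\sum_{k=1}^2r_k(I-r_kA_k)^{-1}Q_k .
$$

Lemmas 3.6 and 3.7 give

$$
[\Theta]\le\frac{1.79\sqrt2}{0.81}\,s\Delta_2+\frac{\sqrt2}{0.9}(r_1\Delta_1+r_2\Delta_2).
$$

Since $s\le2r_2$, we have $s\Delta_2\le\sqrt{2s}\,\Delta$. By the Cauchy–Schwarz inequality, $r_1\Delta_1+r_2\Delta_2\le\sqrt s\,\Delta$. Finally, $3.58/0.81+\sqrt2/0.9<6$. □

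3.3. *Proof of Theorem* 3.2. Put $\zeta=\zeta_1+\zeta_2$ and $\omega=r_1\zeta_1-r_2\zeta_2$. Then

$$
r_1\zeta_1=h\zeta+\frac{r_1}s\,\omega,\qquad r_2\zeta_2=h\zeta-\frac{r_2}s\,\omega,\qquad\sum_{k=1}^2r_k\|\zeta_k\|^2=h\|\zeta\|^2+\frac{\|\omega\|^2}s. \tag{3.12}
$$

Along a further subsequence, let $\delta^{-1/2}\|\zeta\|\to\mu$ and $\delta^{-1/2}\|\omega\|\to\nu$. By (3.7),

$$
r_1\pi_1+r_2\pi_2\ge h\mu^2+\nu^2/s+\Delta^2. \tag{3.13}
$$

We first show that the rate of user 3 forces $\mu\ge1$. The innovation of $V+U_3$ is

$$
X_1+X_2+X_3+Z=D^{-1}N+(X_3+\zeta), \tag{3.14}
$$

and the two terms on the right are orthogonal. Write its $t$th coordinate as $\sigma_t\widetilde N_t$, where $\sigma_t>0$ and $\widetilde N$ has identity covariance. By (2.1) and (3.1), the geometric mean of the $\sigma_t^2$ is at least

$$
r^{-2}+P_3+2\sqrt{P_3\delta}-o(\sqrt\delta).
$$

By (3.14) and Corollary 3.5, their arithmetic mean is

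$$
r^{-2}+\|X_3\|^2+2\langle X_3,\zeta\rangle+O(\delta).
$$

Since $\|X_3\|^2\le P_3$ and $\|\zeta\|=O(\sqrt\delta)$, we conclude that

$$
\langle X_3,\zeta\rangle\ge\sqrt{P_3\delta}-o(\sqrt\delta),\qquad\|X_3\|^2\to P_3 .
$$

Also, both means equal $\sigma^2+o(1)$, where $\sigma^2=r^{-2}+P_3$. The average of $\sigma_t$ lies between their square roots, so the average of $(\sigma_t-\sigma)^2$ tends to $0$.

Define

$$
g=P_3^{-1/2}(\sigma\widetilde N-r^{-1}N).
$$

Then $\|C(g,g)\|_\infty=O(1)$. By (3.14) and $\|\Lambda\|_2\to0$, we have $\|g-P_3^{-1/2}X_3\|\to0$. Consequently

$$
\|g\|\to1,\qquad\liminf\delta^{-1/2}\langle\zeta,g\rangle\ge1,\qquad\mu\ge1. \tag{3.15}
$$

We next show that $\nu$ and $\Delta$ cannot both be small. The vector $g$ is the sum of $HN$ and a linear function of $U_3$, where $H=C(g,N)$. Here $\|H\|_\infty=O(1)$ and $\|H\|_2\le\|g\|$.

The coordinate $g_t$ is independent of $\mathcal Y_{t-1}$, while the $t$th coordinate of $W_k(U_k-X_k)$ is $\mathcal Y_{t-1}$-measurable. Using the equalities in (3.11), we obtain

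$$
\langle W_kX_k,g\rangle=\langle W_kU_k,g\rangle=\tau\big((I-r_kA_k)^{-1}(I-A_kA_k^T)B_j^TH^T\big)=O(\delta).
$$

Insert $X_k=S_k+\zeta_k$, multiply by $r_k$ and sum. By (3.12),

$$
h\langle(W_1+W_2)\zeta,g\rangle=-s^{-1}\langle(r_1W_1-r_2W_2)\omega,g\rangle-\tau(\Theta H^T)+O(\delta).
$$

Proposition 3.8 and Lemma 2.2(c) give

$$
\limsup\delta^{-1/2}h\langle(W_1+W_2)\zeta,g\rangle\le\nu/0.9+6\sqrt s\,\Delta. \tag{3.16}
$$

For a lower bound, write

$$
h(W_1+W_2)=\frac r{q_1q_2}\big((1-r)I-(r_2-r_1)\Phi_1\big)+\frac h{q_2}(\Phi_1+\Phi_2).
$$

The last term contributes $O(\delta)$ to the inner product, by (2.5) and Proposition 3.8. If $\mu>1.001$, the theorem already follows from (3.13), as $r<0.01$. Otherwise, by (3.15), the left side of (3.16) is at least

$$
\frac r{q_1q_2}\big(1-r-1.001(r_2-r_1)\big)\ge r\,\frac{1-1.001r_2}{1-r_2^2}\ge0.9\,r .
$$

By the Cauchy–Schwarz inequality,

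$$
0.81\,r^2\le\Big(\frac1{0.81}+36\Big)\,s\,\Big(\frac{\nu^2}s+\Delta^2\Big).
$$

Since $(1/0.81+36)/0.81<46$, we get $\nu^2/s+\Delta^2\ge hr/46$. With (3.13) and $\mu\ge1$, this proves the theorem. □

**4. A nonlinear code.** In this section we prove Theorem 3.3. Users 1 and 2 run Ozarow's recursion and help user 3 in two ways.

The larger part of the third signal depends only on a message which they have already decoded. They repeat this part at the price $h$, as in the block Markov code of Cover and Leung [2]; the receiver uses backward decoding [16]. The remaining part has a fraction of about $r_2^2$ of the power. User 3 injects it weakly into the recursion ahead of time, so that the other two forward it before they can decode it. Only this part incurs a surcharge. Linear and block Markov codes were combined for two users with imperfect feedback in [10].

We first recall the recursion of [12]. Put $\beta_k=cq_kr_j$, so that $\beta_1+\beta_2=cs(1-r)=1-r^2$, and consider

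$$
\begin{gathered}
V_t=S_{1,t}+S_{2,t}+Z_t,\\
S_{1,t+1}=\frac{S_{1,t}-\beta_1V_t}{r_1},\qquad S_{2,t+1}=-\frac{S_{2,t}-\beta_2V_t}{r_2}.
\end{gathered}\tag{4.1}
$$

Let $\kappa=cq_1q_2/(rs)$ and $\lambda_k=1+\kappa/P_k^\delta$.

LEMMA 4.1 (cf. [12]). *Let $S_{1,1},S_{2,1}$ be independent centered Gaussian variables of sufficiently small positive variance, independent of the noise. Then, for all $t$,*

$$
ES_{k,t}^2\le P_k^\delta,\qquad EV_t^2\le r^{-2},\qquad E(V_t-\lambda_kS_{k,t})^2\le r_j^{-2}. \tag{4.2}
$$

*Moreover, $I(S_{k,1};V_1,\dots,V_T)\ge-T\log r_k-O(1)$ as $T\to\infty$.*

PROOF. Let $\Sigma^*$ be the symmetric matrix with diagonal entries $P_1^\delta,P_2^\delta$ and off-diagonal entry $\kappa$. From (2.3),

$$
\kappa^2=(1-c^{-2})P_1^\delta P_2^\delta,\qquad P_k^\delta+\kappa=\beta_kr^{-2},
$$

$$
P_k^\delta-\beta_k^2r^{-2}=r_k^2P_k^\delta,\qquad\kappa-\beta_1\beta_2r^{-2}=-r\kappa .
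$$

The first line shows that $\Sigma^*$ is positive definite, and that (4.2) holds with equality if $(S_{1,t},S_{2,t})$ has covariance $\Sigma^*$. The second line shows that (4.1) preserves this covariance. The covariance recursion is monotone, so a covariance which starts below $\Sigma^*$ stays below it. This proves (4.2).

Finally, $S_{k,1}$ differs from a linear function of $V_1,\dots,V_T$ by $\pm r_k^TS_{k,T+1}$. Its conditional variance is thus at most $r_k^{2T}P_k^\delta$. □

PROOF OF THEOREM 3.3. Users $k>3$ are silent. The code has $T$ rounds of $m$ channel uses each. The index $t$ now denotes the round, and all signals are vectors in $\mathbb R^m$. Fix an integer $\ell$ and a number $\theta<1$ larger than the value of $r_2^2$ at $\delta=0$.

*Codebooks.* For $k=1,2$, user $k$ maps its message to a codeword $S_{k,1}$ whose entries are independent and distributed as in Lemma 4.1. Define $S_{k,t}$ and $V_t$ by (4.1), coordinate by coordinate. These are reference variables, independent of the messages and codebooks of user 3.

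User 3 has a message $w_t$ of rate $R_3^\delta$ for each round $\ell+2<t<T$. All other $w_t$ are fixed. For $\ell+2<t\le T$, draw independent codebooks with standard Gaussian entries, and write

$$
u_t=u_t(w_{t-1}),\qquad v_t=v_t(w_{t-1},w_t).
$$

For all other $t$, put $u_t=v_t=0$.

Let $z$ be the advance operator, $(zv)_t=v_{t+1}$, and let $f(z)=\sum_{i=0}^{\ell}(-r_2z)^i$. With $\gamma=\sqrt{\theta\delta}/(1-r^2)$, define

$$
\begin{gathered}
\zeta_1=\gamma\beta_1(1+r_2z)f(z)v,\qquad\zeta_2=\gamma\beta_2(1-r_1z)f(z)v,\\
y=\gamma(1+r_2z)(1-r_1z)f(z)v .
\end{gathered}
$$

Then $\zeta_{k,1}=0$, and

$$
\zeta_{1,t+1}=\frac{\zeta_{1,t}-\beta_1y_t}{r_1},\qquad\zeta_{2,t+1}=-\frac{\zeta_{2,t}-\beta_2y_t}{r_2}. \tag{4.3}
$$

The vector

$$
e_t=y_t-\zeta_{1,t}-\zeta_{2,t}-\gamma r^2v_t
$$

is a combination of $v_{t+1},\dots,v_{t+\ell+2}$ with coefficients $O(\sqrt\delta)$.

*Inputs.* The intended inputs are

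$$
\begin{aligned}
X_{k,t}&=S_{k,t}+\zeta_{k,t}+\frac{r_j}s\sqrt{(1-\theta)\delta}\;u_t,\qquad k=1,2,\\
X_{3,t}&=\sqrt Q\,\big(\sqrt{1-\theta}\,u_t+\sqrt\theta\,v_t\big)+e_t .
\end{aligned}\tag{4.4}
$$

Here $Q=P_3-O(\delta)$ is chosen so that the mean power of user 3 is strictly less than $P_3$. With $b=\sqrt Q+\sqrt\delta$, the output is

$$
Y_t=b\big(\sqrt{1-\theta}\,u_t+\sqrt\theta\,v_t\big)+V_t+(y_t-\gamma v_t). \tag{4.5}
$$

The last term involves only codewords of later rounds.

*Decoding at the transmitters.* Suppose that before round $t$, user $k\in\{1,2\}$ knows $w_{t-1}$ and the sum $S_{k,t}+\zeta_{k,t}$. This holds for $t=1$, and it suffices for sending (4.4). After the round the user forms

$$
Y_t-b\sqrt{1-\theta}\,u_t-\lambda_k(S_{k,t}+\zeta_{k,t}).
$$

This equals $(\sqrt{\theta P_3}+O(\sqrt\delta))v_t$ plus a noise vector. Averaged over the other codebooks, the noise has independent, identically distributed Gaussian entries, and it is independent of the codebooks of round $t$. By (4.2), its variance is at most $r_1^{-2}+O(\delta)$.

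The signal to noise ratio is thus at least $\theta r_1^2P_3-o(1)$. On the other hand, $e^{2R_3^\delta}-1=r_2^2r_1^2P_3+o(1)$. By the choice of $\theta$, for each small $\delta$ the user decodes $w_t$ with error probability tending to $0$ as $m\to\infty$.

The user then knows $u_t$ and $v_t$, and recovers $V_t+y_t$ from (4.5). By (4.1) and (4.3), it can compute $S_{k,t+1}+\zeta_{k,t+1}$. This completes the induction.

*Decoding at the receiver.* The receiver works backward from round $T$. Knowing $w_t,\dots,w_T$, it knows $v_{t+1},v_{t+2},\dots$ and removes the last term of (4.5). What remains is a Gaussian codeword of power $b^2$, indexed by $w_{t-1}$, in Gaussian noise of variance at most $r^{-2}$. For small $\delta$,

$$
r^2b^2=r^2\big(P_3+2\sqrt{P_3\delta}+O(\delta)\big)>e^{2R_3^\delta}-1,
$$

so $w_{t-1}$ is decoded reliably.

Once it has all the $w_t$, the receiver knows $V_1,\dots,V_T$. By Lemma 4.1 and the random coding theorem, it can decode the message of user $k$ at rate $-\log r_k-O(1/T)$ per channel use.

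*The price.* By (4.2) and (4.4), the mean power of user $k\in\{1,2\}$ is at most $P_k^\delta+(\pi_k^*+o(1))\delta$. Here $\pi_k^*\delta$ is the sum of the squared coefficients of the $u$ and $v$ codewords in $X_{k,t}$, computed with the limiting values of $c$ and the $r_k$. In particular, $\pi_k^*$ does not depend on $\pi$.

The $u$ codewords contribute $(1-\theta)h$ to $r_1\pi_1^*+r_2\pi_2^*$. As $\ell\to\infty$, the sums of the squared coefficients of $(1+r_2z)f(z)$ and $(1-r_1z)f(z)$ tend to $1$ and $1+s^2/q_2$, respectively. So the contribution of the $v$ codewords tends to

$$
\theta\,\frac{r_1\beta_1^2+r_2\beta_2^2(1+s^2/q_2)}{c^2s^2(1-r)^2}
=\theta h\Big(1+\frac{r(r_2-r_1)^2+r_1sq_2}{(1-r)^2}\Big).
$$

Here we used $r_2q_1^2+r_1q_2^2=s\big((1-r)^2+r(r_2-r_1)^2\big)$. Since $r_1s\le2r$, the last numerator is at most $rr_2^2+2rq_2\le2r$. As $r<0.01$, the last fraction is less than $2.05r$.

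Taking $\theta$ close to $r_2^2$ and $\ell$ large, we can therefore choose $\pi_k>\pi_k^*$ with

$$
r_1\pi_1+r_2\pi_2\le h(1+2.1r_2^2r).
$$

For small $\delta$, all three mean powers are then strictly below their constraints.

Let each user fall silent if it is about to exceed the total energy $mTP_k$. The power constraints now hold surely, even after a decoding error. The actual inputs agree with (4.4) until the first decoding error or silencing. By the estimates above and the law of large numbers, the probability of either event tends to $0$ as $m\to\infty$. Hence there are deterministic codebooks with vanishing error probability. Letting $T\to\infty$ gives $R^\delta\in\mathcal C(P)$. □
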